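\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\lra}{\longrightarrow}

\begin{document}

\title[Nesting maps: a short proof]{A short proof of the classification of nesting maps of Grassmannians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A nesting map assigns to each $i$-dimensional subspace of $F^n$ a
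$j$-dimensional subspace containing it. De Concini and Reichstein proved
that, over an algebraically closed field of any characteristic, every
algebraic nesting map with $0<i<j<n$ sends a line to its orthogonal
hyperplane under an alternating form. We give a short proof, based on the
observation that for $i=1$ the lines whose image contains a general vector
form a scheme of degree one. We also give a short proof of the
classification of continuous nesting maps over $\bbC$.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $F$ is an algebraically closed field, $\Gr(i,F^n)$ is the
variety of $i$-dimensional subspaces of $F^n$, and
$\bbP_F^{n-1}=\Gr(1,F^n)$. For $1\le i<j\le n-1$, a \emph{nesting map} is a
map
\[ f\colon \Gr(i,F^n)\lra \Gr(j,F^n) \]
under which each subspace $l$ is contained in its image $f(l)$. There are
two classical constructions, both for even $n$.

\begin{example}\label{ex.alt}
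A line is orthogonal to itself under any non-degenerate alternating form
$\omega$ on $F^n$. Hence $l\mapsto l^{\perp_\omega}$ is an algebraic nesting
map $\bbP_F^{n-1}\lra\Gr(n-1,F^n)$.
\end{example}

\begin{example}\label{ex.quat}
The conjugate-linear bijection
\[ J(z_1,\dots,z_n)=(-\bar z_2,\bar z_1,\dots,-\bar z_n,\bar z_{n-1}) \]
carries each line in $\bbC^n$ to a line perpendicular to it. Hence
$l\mapsto l\oplus J(l)$ is a continuous nesting map
$\bbP_\bbC^{n-1}\lra\Gr(2,\bbC^n)$.
\end{example}

We will reprove the following classification, which consists of
Theorems 1.5 and 1.4 and Corollary 1.6 of De Concini and
Reichstein~\cite{dcr}. We start with $i=1$.

\begin{thm}\label{thm.one}
Let $2\le j\le n-1$.

\smallskip
(a) There is a continuous nesting map $\bbP_\bbC^{n-1}\lra\Gr(j,\bbC^n)$
precisely when $n$ is even and $j\in\{2,n-1\}$.

\smallskip
(b) Every algebraic nesting map $\bbP_F^{n-1}\lra\Gr(j,F^n)$ is one of the
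maps of Example~\ref{ex.alt}. In particular, one exists only if $n$ is even
and $j=n-1$.
\end{thm}

\begin{thm}\label{thm.two}
Let $2\le i<j\le n-1$.

\smallskip
(a) No nesting map $\Gr(i,\bbC^n)\lra\Gr(j,\bbC^n)$ is continuous.

\smallskip
(b) No nesting map $\Gr(i,F^n)\lra\Gr(j,F^n)$ is algebraic.
\end{thm}

In terms of tangent bundles, Theorem~\ref{thm.one} reads as follows.

\begin{cor}\label{cor.tan}
Let $1\le r\le n-2$.

\smallskip
(a) The tangent bundle of $\bbP_\bbC^{n-1}$ contains a topological complex
subbundle of rank $r$ precisely when $n$ is even and $r\in\{1,n-2\}$.

\smallskip
(b) The tangent bundle of $\bbP_F^{n-1}$ contains an algebraic subbundle of
rank $r$ precisely when $n$ is even and $r=n-2$. This subbundle, the null
correlation bundle, is unique up to automorphisms of $\bbP_F^{n-1}$.
\end{cor}

As explained in~\cite{dcr}, the continuous statements go back to Glover,
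Homer and Stong~\cite{ghs} and to Stong (see~\cite{stong}); combined with
work of Roan~\cite{roan}, they give the algebraic statements in
characteristic zero. The characteristic-free proof in~\cite{dcr} has two
separate ingredients. For $i\ge2$, the total Chern class of the universal
quotient bundle is shown to be irreducible, using a presentation of the Chow
ring and an inductive proof that certain plane curves are smooth. For $i=1$,
the tool is the Schwarzenberger integrality conditions, and a further
argument excludes algebraic maps with $j=2$.

Over $\bbC$ there are now more general results. Mu\~noz, Occhetta and
Sol\'a Conde~\cite{mos} classify nestings of rational homogeneous varieties
of classical type, by means of presentations of cohomology rings and Chern
classes of nef bundles. Occhetta and Tondelli~\cite{ot} show that for
$2\le i\le n-2$ a non-constant morphism $\Gr(i,\bbC^n)\lra\Gr(j,\bbC^n)$ is
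an isomorphism, by means of Schubert calculus and a theorem of Hwang and Mok.

Our proof of the algebraic statements needs neither ingredient
of~\cite{dcr}. For $i=1$ and a general vector $v$, the scheme
$\{l : v\in f(l)\}$ has degree one and is therefore a linear space. Its
normal bundle then shows that a sum of $n-j$ distinct roots of unity equals
$n-j$, which forces $j=n-1$ (Section~\ref{sect.alg}). The case $i\ge2$,
algebraic or continuous, follows from the case $i=1$ by counting dimensions
(Section~\ref{sect.two}). Integrality conditions appear only in
Section~\ref{sect.top}, which is needed only for continuous maps.

Several of the ideas are borrowed. The factorization in
Section~\ref{sect.roots} is that of \cite[Lemma 4.1(a)]{dcr}; this way of
studying maps to Grassmannians goes back to Tango~\cite{tango1,tango2}.
Applying adjunction to the zeros of a general section is a standard
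technique for globally generated bundles; see, e.g.,
\cite[Lemma 1.2]{ce}. Section~\ref{sect.top} is a shortened form of the
integrality argument of \cite[Section 3]{dcr}: we apply it to the smaller of
two bundles, and one elementary estimate then suffices. Restriction to a
linear subspace of a Grassmannian is a familiar device, as is the dimension
count in Section~\ref{sect.two} (compare the proof of
\cite[Theorem 1.1]{ot}). We recover the form $\omega$ and deduce
Corollary~\ref{cor.tan} as in~\cite{dcr}. No result of the papers cited in
this introduction is assumed below.

\section{Chern roots}\label{sect.roots}

Put $V=F^n$. An algebraic or continuous nesting map $f$ gives two vector
bundles $\cB$ and $\cC$ on $\Gr(i,V)$, of ranks $j-i$ and $n-j$, with fibers
\[ \cB_l=f(l)/l, \qquad \cC_l=V/f(l). \]
Chern classes are taken in the Chow ring in the algebraic case and in
integral cohomology in the continuous case. For $\bbP^{n-1}$ either ring is
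$\bbZ[h]/(h^n)$, where $h=c_1(\cO(1))$. Whatever the characteristic of $F$,
let
\[ W=\{-\zeta : \zeta\in\bbC,\ \zeta^n=1,\ \zeta\ne1\}. \]
This is a set of $n-1$ points on the unit circle. The only integer it can
contain is $1$, and $1\in W$ exactly when $n$ is even.

\begin{lem}\label{lem.roots}
Let $i=1$, let $\cE$ be either $\cB$ or $\cC$, and let $r$ be its rank. Then
\[ c(\cE)=\prod_{w\in S}(1+wh) \]
for some $r$-element subset $S\subset W$. In particular, if $r=1$, then
$c_1(\cE)=h$ and $n$ is even.
\end{lem}

\begin{proof}
Write $c(\cB)=p(h)$ and $c(\cC)=q(h)$, where $p,q\in\bbZ[t]$ have constant
term $1$ and degrees at most $j-1$ and $n-j$. The filtration
$l\subset f(l)\subset V$ gives $(1-h)p(h)q(h)=1$. Since $\deg(pq)\le n-1$,
we obtain an identity of polynomials
\[ p(t)q(t)=1+t+\dots+t^{n-1}=\prod_{w\in W}(1+wt). \]
So both degree bounds are attained, and the first assertion follows by
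unique factorization. If $r=1$, the single element of $S$ is an integer,
hence equals $1$.
\end{proof}

\section{Proof of Theorem~\ref{thm.one}(b)}\label{sect.alg}

We use the geometric meaning of the top Chern class: if a section of a
bundle $\cE$ of rank $r$ on a smooth variety has zero scheme $Z$ of pure
codimension $r$, then $Z$ is a local complete intersection and its cycle
represents $c_r(\cE)$; see
\cite[Example 3.2.16 and Proposition 14.1]{fulton}.

Let $f\colon\bbP_F^{n-1}\lra\Gr(j,V)$ be an algebraic nesting map. Put
$r=n-j$, and let $S\subset W$ be the $r$-element set attached to $\cC$ by
Lemma~\ref{lem.roots}. A vector $v\in V$ defines a section of $\cC$, which
vanishes at those $l$ for which $v\in f(l)$. The incidence variety
\[ \{(l,v)\in\bbP_F^{n-1}\times V : v\in f(l)\} \]
is a vector bundle of rank $j$ over $\bbP_F^{n-1}$, so it is irreducible of
dimension $n-1+j$. It projects onto $V$, because $f$ is nesting. Thus for
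general $v$ the zero scheme $Z$ of our section is non-empty of pure
dimension $j-1$, that is, of pure codimension $r$. Its class is $c_r(\cC)$,
so
\[ \deg Z=\prod_{w\in S}w. \]
The left side is a positive integer and the right side has absolute value
$1$. Hence $\deg Z=1$, which means that $Z$ is supported on a linear
subspace and is generically reduced. A local complete intersection has no
embedded components, so $Z$ is a linear $\bbP^{j-1}$ as a scheme.

The section gives a surjection from $\cC^*$ to the ideal sheaf $\cI$ of $Z$,
and therefore a surjection
\[ \cC^*|_Z\lra \cI/\cI^2\cong\cO_Z(-1)^{\oplus r}. \]
Both bundles have rank $r$, so this is an isomorphism. As $j\ge2$, there is
a line in $Z$, and comparing degrees on that line gives $c_1(\cC)=rh$, i.e.,
\[ \sum_{w\in S}w=r. \]
If $r$ points of the unit circle add up to $r$, each of them is $1$. The
elements of $S$ are distinct, so $r=1$. Thus $j=n-1$, and
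Lemma~\ref{lem.roots} shows that $n$ is even and $\cC\cong\cO(1)$.

The section of $\cC$ defined by $v$ is now a linear form
$x\mapsto\omega(x,v)$ on $V$, depending linearly on $v$, and
\[ f(Fx)=\{v\in V:\omega(x,v)=0\}\qquad\text{for all } x\ne0. \]
This subspace is proper and contains $x$. Hence $\omega$ is non-degenerate
and alternating, and $f$ is the map of Example~\ref{ex.alt}. \qed

\section{Proof of Theorem~\ref{thm.one}(a)}\label{sect.top}

Examples~\ref{ex.alt} and~\ref{ex.quat} settle existence. Conversely, given
a continuous nesting map, it suffices by Lemma~\ref{lem.roots} to show that
$\cB$ or $\cC$ has rank one. Suppose not. Let $\cE$ be one of them whose
rank $r$ is smallest, so that $r\ge2$ and $2r+1\le n$, and let $S\subset W$
be as in the lemma.

The complex $K$-ring of $\bbP_\bbC^{n-1}$ is $\bbZ[u]/(u^n)$, where
$u=[\cO(1)]-1$; see \cite[Theorem 7.2]{adams}. Write
$[\cE\otimes\cO(1)]=\sum_{k<n}a_ku^k$ with $a_k\in\bbZ$. Taking Chern
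characters, we get
\begin{equation}\label{e.ch}
\sum_{w\in S}e^{(w+1)h}=\sum_{k=0}^{n-1}a_k(e^h-1)^k
\qquad\text{in }\bbC[h]/(h^n).
\end{equation}
The powers $(e^h-1)^k$, $0\le k<n$, form a basis of this ring, so the
binomial series gives $a_k=\sum_{w\in S}\binom{w+1}{k}$. For $|w|=1$ and
$k\ge3$,
\[ \left|\binom{w+1}{k}\right|
 =\frac{|w^2-1|}{k!}\prod_{s=2}^{k-2}|w-s|
 \le\frac{2}{k!}\prod_{s=2}^{k-2}(s+1)=\frac1k . \]
For $k>r$ we thus have $|a_k|\le r/k<1$, and so $a_k=0$. The right side
of~\eqref{e.ch} is therefore a linear combination of $1,e^h,\dots,e^{rh}$,
and~\eqref{e.ch} is a linear relation among at most $2r+1\le n$
exponentials. By the Vandermonde determinant, any $n$ exponentials
$e^{\lambda h}$ with distinct $\lambda\in\bbC$ are linearly independent in
$\bbC[h]/(h^n)$. Hence $w+1\in\{0,1,\dots,r\}$ for every $w\in S$. This is
impossible, since $|S|\ge2$ and $W$ contains at most one integer. \qed

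\section{Proof of Theorem~\ref{thm.two}}\label{sect.two}

We treat both parts together. Suppose that $f$ is an algebraic or continuous
nesting map on $X=\Gr(i,V)$, where $2\le i<j\le n-1$. Fix a subspace
$U\subset V$ of dimension $i-1$. The subspaces $l\in X$ containing $U$ form
a projective space $P=\Gr(1,V/U)$, and $l/U\mapsto f(l)/U$ is a nesting map
\[ P\lra\Gr(j-i+1,V/U), \qquad 2\le j-i+1\le\dim(V/U)-1. \]
Its two bundles are $\cB|_P$ and $\cC|_P$. By Theorem~\ref{thm.one}, one of
$\cB$ and $\cC$ is a line bundle $\cL$, and in the algebraic case we may
take $\cL=\cC$. By Lemma~\ref{lem.roots}, $c_1(\cL)$ is non-zero on $P$.

The bundle $\cL$ is a quotient of the trivial bundle with fiber $V$. For
$\cC$ this holds by definition; for $\cB$, in the continuous case, use the
orthogonal projection of $V$ onto $f(l)$. So $\cL$ is the pullback of
$\cO(1)$ under a map $X\lra\bbP^{n-1}$, whence $c_1(\cL)^n=0$.

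On the other hand, $\Pic X$ (respectively, $H^2(X,\bbZ)$) is generated by
the hyperplane class of the Pl\"ucker embedding; see
\cite[Section 14.7 and Example 19.1.11]{fulton}. As $c_1(\cL)$ is a non-zero
multiple of this class, $c_1(\cL)^{\dim X}$ has non-zero degree. It follows
that $\dim X\le n-1$. But
\[ \dim X=i(n-i)=(n-1)+(i-1)(n-i-1)>n-1, \]
a contradiction. \qed

\section{Proof of Corollary~\ref{cor.tan}}

By the Euler sequence, the tangent bundle of $\bbP^{n-1}$ is
$\bigl((V\otimes\cO)/\cO(-1)\bigr)\otimes\cO(1)$. Its subbundles of rank $r$
thus correspond to the subbundles of rank $r+1$ of $V\otimes\cO$ that
contain $\cO(-1)$, that is, to nesting maps $\bbP^{n-1}\lra\Gr(r+1,V)$. This
bijection is $\GL(V)$-equivariant and holds in both the algebraic and the
continuous setting. Now apply Theorem~\ref{thm.one} with $j=r+1$. The null
correlation bundle is by definition the subbundle given by
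Example~\ref{ex.alt}. It is unique up to automorphisms because $\GL(V)$ acts
transitively on the non-degenerate alternating forms on $V$. \qed

\begin{thebibliography}{99}

\bibitem{adams}
J.~F. Adams, \emph{Vector fields on spheres}, Ann. of Math. (2) \textbf{75}
(1962), 603--632.

\bibitem{ce}
L.~Chiodera and Ph.~Ellia, \emph{Rank two globally generated vector bundles
with $c_1\le5$}, arXiv:1111.5725.

\bibitem{dcr}
C.~De Concini and Z.~Reichstein, \emph{Nesting maps of Grassmannians},
arXiv:math/0312039.

\bibitem{fulton}
W.~Fulton, \emph{Intersection theory}, 2nd ed., Springer-Verlag, Berlin,
1998.

\bibitem{ghs}
H.~H. Glover, W.~D. Homer and R.~E. Stong, \emph{Splitting the tangent
bundle of projective space}, Indiana Univ. Math. J. \textbf{31} (1982),
161--166.

\bibitem{mos}
R.~Mu\~noz, G.~Occhetta and L.~E. Sol\'a Conde, \emph{Nestings of rational
homogeneous varieties}, arXiv:1905.01057.

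\bibitem{ot}
G.~Occhetta and E.~Tondelli, \emph{Morphisms between Grassmannians, II},
arXiv:2308.15221.

\bibitem{roan}
S.-S. Roan, \emph{Subbundles of the tangent bundle of complex projective
space}, Bull. Inst. Math. Acad. Sinica \textbf{9} (1981).

\bibitem{stong}
R.~E. Stong, \emph{Splitting universal bundles over flag manifolds}, Proc.
Amer. Math. Soc. \textbf{84} (1982), 576--580.

\bibitem{tango1}
H.~Tango, \emph{On $(n-1)$-dimensional projective spaces contained in the
Grassmann variety $\Gr(n,1)$}, J. Math. Kyoto Univ. \textbf{14} (1974),
415--460.

\bibitem{tango2}
H.~Tango, \emph{On morphisms from projective space $\bbP^n$ to the Grassmann
variety $\Gr(n,d)$}, J. Math. Kyoto Univ. \textbf{16} (1976), 201--207.

\end{thebibliography}

\end{document}
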